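\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theorem*}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Short proofs for the admissible-prescribable problem]{Short proofs for the Tverberg\\ admissible-prescribable problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\small
Frick showed that in $\R^3$ the Tverberg admissible-prescribable conjecture is true for affine maps, but false for continuous maps for every intersection multiplicity $r\ge 3$. We give short self-contained proofs of both statements. The counterexample is a one-line formula, checked by the pigeonhole principle. The affine statement follows, in every dimension, from Ramsey's theorem and the perturbation of one linear system. Our counting argument also rules out all unbalanced admissible tuples. This removes the codimension assumptions from a recent theorem of Blagojevi\'c, Frick, and Sadovek, and it determines all prescribable tuples when $r$ is a prime power.
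\end{abstract}

\maketitle

\section{Introduction}

A \emph{Tverberg partition} for a map $f\colon\Delta_N\to\R^d$ on the $N$-simplex consists of $r$ pairwise disjoint faces whose images have a common point. For $N=(r-1)(d+1)$ every affine map has one~\cite{tverberg}. Whether continuity is enough depends on~$r$: it is for prime powers~\cite{bss,ozaydin}, and in general it is not for other~$r$~\cite{bfz2,mw}.

Affine and continuous maps also behave differently when $N$ may be as large as we like but the dimensions $d_1,\dots,d_r$ of the faces are fixed in advance. Such a tuple is \emph{admissible} if $\sum d_i=(r-1)d$ and $\lfloor d/2\rfloor\le d_i\le d$. The admissible-prescribable conjecture, or AP conjecture, of Blagojevi\'c, Frick, and Ziegler~\cite{bfz1} predicted that all admissible tuples can be prescribed. We reprove the two main results of Frick~\cite{frick} on this question. The first is Theorem~\ref{thm:three} below:

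\begin{theorem*}
For no $r\ge3$ can the admissible $r$-tuple $(1,2,3,\dots,3)$ be prescribed for continuous maps to~$\R^3$.
\end{theorem*}

Frick's proof is already short. It appends the distance from a skeleton to an affine map in strong general position, whose existence it takes from Perles and Sigron~\cite{ps}. We keep his idea of a last coordinate that vanishes on a skeleton, which goes back to the constraint method~\cite{bfz1,gromov}, but we need no general position. Our map is explicit, and the proof comes down to the fact that three disjoint sets cannot all meet a set of two elements.

The second result is that for $d\le 3$ no affine map can serve as a counterexample. We prove it for all~$d$; see Theorem~\ref{thm:affine}:

\begin{theorem*}
Every admissible tuple can be prescribed for affine maps to~$\R^d$.
\end{theorem*}

Here the saving is larger. The proof for $d\le3$ in~\cite{frick} combines a case analysis of Bukh, Loh, and Nivasch~\cite{bln} with a theorem of Joji\'c, Vre\'cica, and \v Zivaljevi\'c~\cite{jvz} that rests on equivariant topology. The proof for all $d$ by Blagojevi\'c, Frick, and Sadovek~\cite{bfs} quotes P\'or's universality theorem~\cite{por}. Ours uses only Ramsey's theorem and linear algebra.

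The same arguments have some further consequences:
\begin{itemize}
\item We obtain a short proof of P\'or's universality theorem itself; see Theorem~\ref{thm:colorful} and the end of Section~\ref{sec:affine}.
\item If $d_1\le\dots\le d_r$ can be prescribed for continuous maps, then $\sum_i\min\{d_i,d_1+1\}\ge(r-1)d$; see Theorem~\ref{thm:bound}. This contains Frick's general bound $d_1\ge\frac{r-1}{r}(d-1)$. The inequality was found in~\cite{bfs}, where it is proved under codimension assumptions by means of homotopy colimits and the $r$-fold Whitney trick.
\item For prime powers $r$ this inequality characterizes the prescribable tuples; see Corollary~\ref{cor:class}. Its sufficiency comes from~\cite{jvz}, and this is the only point at which we use an earlier Tverberg-type theorem.
\end{itemize}

\section{The AP conjecture and its affine version}

Throughout, $r\ge2$ and $d\ge1$ are integers, and $[n]=\{1,\dots,n\}$. The vertices of $\Delta_N$ are the integers $0,\dots,N$. A tuple of integers $0\le d_1\le\dots\le d_r$ is \emph{prescribable} in $\R^d$ if, for some~$N$, every continuous map $\Delta_N\to\R^d$ has a Tverberg partition $\sigma_1,\dots,\sigma_r$ with $\dim\sigma_i=d_i$. It is \emph{affinely prescribable} if the same holds for affine maps, and \emph{balanced} if $d_r\le d_1+1$.

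\begin{conjecture}[AP conjecture~\cite{bfz1}]\label{conj:ap}
Admissible tuples are prescribable.
\end{conjecture}

The affine AP conjecture asks only that they be affinely prescribable. In~\cite{frick} Conjecture~\ref{conj:ap} is restricted to prime powers~$r$; the counterexamples work with or without this restriction. On the positive side one has the following theorem.

\begin{theorem}[Joji\'c, Vre\'cica, and \v Zivaljevi\'c~\cite{jvz}]\label{thm:jvz}
If $r$ is a prime power, then the balanced $r$-tuple with sum $(r-1)d$ is prescribable in~$\R^d$.
\end{theorem}

On the negative side, Frick~\cite[Theorem~2.8]{frick} excluded the tuples with $d_1<\frac{r-1}{r}(d-1)$. Blagojevi\'c, Frick, and Sadovek~\cite[Theorem~1.4]{bfs} excluded, among others, the unbalanced admissible tuples with $d\ge5$ and $d_r\le d-2$. In that range they also excluded the balanced ones when $r$ is not a prime power. We do not reprove this last result.

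\section{Colorful partitions in long point sequences}\label{sec:affine}

Put $t_k=(r-1)k+1$ and $n=t_{d+1}$. The \emph{blocks}
\[
Y_k=\{t_k,t_k+1,\dots,t_{k+1}\},\qquad 0\le k\le d,
\]
have $r$ elements each and cover~$[n]$, and $Y_{k-1}\cap Y_k=\{t_k\}$. Following~\cite{bln}, a partition $P_1,\dots,P_r$ of $[n]$ is \emph{colorful} if each part meets each block exactly once. The next theorem was conjectured in~\cite{bln}.

\begin{theorem}[P\'or~\cite{por}]\label{thm:colorful}
There is an $N=N(d,r)$ such that every sequence of $N$ points in $\R^d$ has a subsequence $p_1,\dots,p_n$ with $\bigcap_{i}\conv\{p_m: m\in P_i\}\neq\emptyset$ for every colorful partition $P_1,\dots,P_r$.
\end{theorem}

We first check the conclusion near one degenerate configuration of vectors. Then we show that, in suitable coordinates, every long sequence comes close to that configuration. The first step replaces P\'or's analysis of dominant monomials in determinants. Configurations made of clusters were used earlier by Sierksma and by White to control Tverberg partitions; see~\cite{white}.

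For $m\in[n]$ let $\chi_m\in\{0,1\}^{d+1}$, with coordinates numbered $0,\dots,d$, have a $1$ in position $k$ exactly if $m\in Y_k$.

\begin{lemma}\label{lem:model}
There is an $\eps\in(0,1)$ with the following property. If $w_1,\dots,w_n\in\R^{d+1}$ satisfy $\|w_m-\chi_m\|_\infty\le\eps$ for all~$m$, and $P_1,\dots,P_r$ is colorful, then there are $\lambda_1,\dots,\lambda_n>0$ with
\begin{equation}\label{eq:system}
\sum_{m\in P_1}\lambda_mw_m=\dots=\sum_{m\in P_r}\lambda_mw_m .
\end{equation}
\end{lemma}

\begin{proof}
There are finitely many partitions, so we may fix one. Together with $\lambda_1=1$, condition~\eqref{eq:system} is a system of $(r-1)(d+1)+1=n$ linear equations in $n$ unknowns. For $w_m=\chi_m$, coordinate $k$ of~\eqref{eq:system} says that $\lambda$ is constant on~$Y_k$. Consecutive blocks overlap, so $(1,\dots,1)$ is the unique solution. The matrix of the system is therefore invertible, and every nearby system has a positive solution as well.
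\end{proof}

The second step needs a form of~\cite[Theorem~1.3]{por}, which extends a lemma of Rosenthal. P\'or proves it by induction on the dimension, with a series of estimates. We borrow from him the use of linear forms that vanish on the first and last few vectors, and we replace the induction by the classical relation between the cross-ratios of five points on a line. Two shifted tuples are compared in a similar way in the six-point lemma of~\cite{bln}.

Recall Ramsey's theorem: given $q$, $c$, and $M$, in any $c$-coloring of the $q$-subsets of a large enough finite set there are $M$ elements all of whose $q$-subsets have the same color.

\begin{lemma}\label{lem:stretch}
Let $K\ge3$, and let $N$ be large in terms of $d$ and~$K$. Consider a sequence of $N$ vectors in~$\R^{d+1}$, any $d+1$ of which are linearly independent. Then there are a subsequence $u_1,\dots,u_K$ and linearly independent linear forms $\ell_0,\dots,\ell_d$, positive on all~$u_m$, such that the ratios $\rho_k=\ell_k/\ell_{k-1}$ satisfy $\rho_k(u_{m+1})\ge2\rho_k(u_m)$ for all $k\in[d]$ and $m<K$.
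\end{lemma}

\begin{proof}
By Ramsey's theorem we may assume that any $d+1$ of the vectors, taken in order, have a determinant of the same sign. Replacing $\det$ by $-\det$ if necessary, we take this sign to be positive.

Let $T$ be a subsequence of length $d+3$, let $k\in[d]$, and write $T=(A,a,b,c,e,B)$, where the list $A$ has $k-1$ terms and the list $B$ has $d-k$ terms. Abbreviate $\det(A,x,y,B)$ to~$[xy]$. The \emph{$k$-th cross-ratio} of $T$ is
\begin{equation}\label{eq:cross}
\kappa(a,b,c,e)=\frac{[ac][be]}{[ab][ce]}=1+\frac{[ae][bc]}{[ab][ce]}>1,
\end{equation}
where the second equality is the three-term Pl\"ucker relation. Color $T$ by the set of those $k$ for which its $k$-th cross-ratio is at least~$2$. Ramsey's theorem gives a subsequence $v_1,\dots,v_M$ of length $M=K+2d\ge d+4$ in which all $T$ have the same color.

This color contains every $k\in[d]$. Indeed, write $(v_1,\dots,v_{d+4})=(A,a,b,c,e,z,B)$, with $A$ and $B$ of the same lengths as before. By~\eqref{eq:cross},
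\[
\bigl(\kappa(a,b,c,e)-1\bigr)\bigl(\kappa(b,c,e,z)-1\bigr)
=\frac{[ae][bc]}{[ab][ce]}\cdot\frac{[bz][ce]}{[bc][ez]}
=\kappa(a,b,e,z)>1,
\]
so one of the two $k$-th cross-ratios on the left exceeds~$2$.

Now let $u_m=v_{d+m}$ for $m\in[K]$, and for $0\le k\le d$ put
\[
\ell_k(x)=\det(v_1,\dots,v_k,\;x,\;v_{M-d+k+1},\dots,v_M).
\]
These forms are positive on the~$u_m$. They are linearly independent because $\ell_k$ vanishes on $v_1,\dots,v_k$ but not on~$v_{k+1}$. Finally, take $A=(v_1,\dots,v_{k-1})$, $a=v_k$, $e=v_{M-d+k}$, and $B=(v_{M-d+k+1},\dots,v_M)$. Then $\rho_k(x)=[ax]/[xe]$, and hence $\rho_k(u_{m+1})/\rho_k(u_m)=\kappa(a,u_m,u_{m+1},e)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colorful}]
For fixed $N$ the sequences that satisfy the conclusion form a closed set, since there are finitely many subsequences and convex coefficients range over a compact set. We may thus assume that any $d+1$ of the points are affinely independent.

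Take $\eps$ from Lemma~\ref{lem:model} and an integer $L$ with $2^{-L}\le\eps$. Lift each point $p$ to $(1,p)\in\R^{d+1}$, apply Lemma~\ref{lem:stretch} with $K=Ln$, and keep every $L$-th vector. This leaves vectors $u_m=(1,p_m)$, $m\in[n]$, along which each $\rho_k$ grows by a factor of at least $1/\eps$ per step. Multiply $\ell_1,\dots,\ell_d$ in turn by positive constants so that $\rho_k(u_{t_k})=1$. Then
\[
\frac{\ell_k(u_m)}{\ell_{k-1}(u_m)}\quad\text{is}\quad
\begin{cases}
\ge1/\eps&\text{if }t_k<m,\\
=1&\text{if }t_k=m,\\
\le\eps&\text{if }t_k>m.
\end{cases}
\]
So the positive vector $(\ell_0(u_m),\dots,\ell_d(u_m))$ attains its largest entry $\mu_m$ exactly in the positions $k$ with $m\in Y_k$, and its other entries are at most $\eps\mu_m$. Dividing it by $\mu_m$ gives a vector $w_m$ with $\|w_m-\chi_m\|_\infty\le\eps$.

Given a colorful partition, take $\lambda$ from Lemma~\ref{lem:model}. Since the $\ell_k$ are linearly independent, the vector $\sum_{m\in P_i}(\lambda_m/\mu_m)(1,p_m)$ does not depend on~$i$. Dividing by its first coordinate yields a point common to the $r$ convex hulls.
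\end{proof}

It remains to find a colorful partition with the required part sizes. We use the construction from the proof of~\cite[Theorem~2.7]{frick}.

\begin{theorem}\label{thm:affine}
For all $d$ and $r$, every admissible tuple is affinely prescribable.
\end{theorem}

\begin{proof}
Let $c_i=d-d_i$ and $h=\lceil d/2\rceil$, so that $\sum c_i=d$ and $h\ge c_1\ge\dots\ge c_r\ge0$. List $[d]$ in the order $1,3,5,\dots,2,4,6,\dots$ and cut this list into consecutive pieces $A_1,\dots,A_r$ of lengths $c_1,\dots,c_r$. No piece contains both $k$ and~$k+1$. If $c_1=h$, this is because $A_1$ consists of all the odd numbers. If $c_1<h$, it is because $k$ and $k+1$ are at least $h-1$ places apart in the list.

Put $t_k$ into $P_i$ for $k\in A_i$. No part has received two elements of one block, so we can complete this, block by block, to a colorful partition. The part $P_i$ meets each of the $d+1$ blocks once, and exactly $c_i$ of its elements lie in two blocks. Hence $|P_i|=d+1-c_i=d_i+1$. Now apply Theorem~\ref{thm:colorful} to the images of the vertices of a large simplex.
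\end{proof}

Although we do not need it, the other half of P\'or's theorem~\cite[Theorem~1.6]{por} also follows: for points in general position and small~$\eps$, the subsequence found above has no Tverberg partition into $r$ parts besides the colorful ones. By compactness it suffices to show that a partition is colorful if~\eqref{eq:system} holds with $w_m=\chi_m$, $\lambda_m\ge0$, and $\sum\lambda_m=1$. The common value $z$ of the sums is then nonzero. If $z_k>0$, every part contains an element of $Y_k$ of positive weight. Thus every part meets $Y_k$ exactly once, all weights on $Y_k$ are positive, and the coordinates of $z$ next to $z_k$ are positive too. So this applies to every~$k$.

\section{Continuous maps that avoid unbalanced Tverberg partitions}\label{sec:cont}

Write $x_0,\dots,x_N$ for the barycentric coordinates of $x\in\Delta_N$. The \emph{support} of $x$ is the set of vertices $v$ with $x_v>0$. Put $s_v=x_v+\dots+x_N$, so that
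\[
1=s_0\ge s_1\ge\dots\ge s_N\ge s_{N+1}=0 .
\]
Our maps are built so that many coordinates of the image of $x$ are integers from the support of~$x$. Points with disjoint supports and the same image must use different coordinates for this.

In dimension three we place vertex $a$ at $(a,a,0)$, draw the edge from $a$ to $b>a$ with a single bend at $(a,b,0)$, and lift everything else off the plane. Such bent edges are familiar from the stair-convexity of Bukh, Matou\v sek, and Nivasch~\cite{bmn}.

\begin{theorem}\label{thm:three}
For every $N$, the continuous map $f\colon\Delta_N\to\R^3$ given by
\[
f(x)=\Bigl(\ \sum_{v=1}^N\max\{0,2s_v-1\},\ \ \sum_{v=1}^N\min\{1,2s_v\},\ \ \sum_{a<b<c}x_ax_bx_c\Bigr)
\]
has no Tverberg partition into $r\ge3$ faces one of which is an edge. In particular, the admissible $r$-tuple $(1,2,3,\dots,3)$ is not prescribable in~$\R^3$.
\end{theorem}

\begin{proof}
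Suppose that $f(x)=(y_1,y_2,0)$. Then the support of $x$ is $\{a,b\}$ for some $a\le b$, and
\[
y_1=a+(b-a)\max\{0,2x_b-1\},\qquad y_2=a+(b-a)\min\{1,2x_b\}.
\]
So $y_1=a$ if $x_b\le\frac12$, and $y_2=b$ otherwise. Every point in the image of an edge has the form $(y_1,y_2,0)$, and we have just seen that any face whose image contains this point has $y_1$ or $y_2$ as a vertex. At most two such faces can be pairwise disjoint.
\end{proof}

In higher dimensions we replace the two halves of $[0,1]$ by $d$ disjoint intervals. The resulting map $g$ below averages the quantile function of $x$ over these intervals, and is a relative of the Alexander--Whitney approximation of the diagonal. The count of the sets $U_j$ is the one known from the covers of Kolmogorov and Ostrand in dimension theory~\cite{ostrand}.

\begin{theorem}\label{thm:bound}
If $d_1\le\dots\le d_r$ is prescribable in $\R^d$, then
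\begin{equation}\label{eq:bound}
\sum_{i=1}^r\min\{d_i,d_1+1\}\ge(r-1)d .
\end{equation}
In particular, $d_1\ge\frac{r-1}{r}(d-1)$.
\end{theorem}

\begin{proof}
Let $k=d_1$ and let $N$ be arbitrary. Choose pairwise disjoint closed intervals $I_1,\dots,I_d\subset(0,1)$ of positive length, and define a continuous map $g\colon\Delta_N\to[0,N]^d$ by
\[
g_j(x)=\sum_{v=1}^N\frac{\operatorname{length}(I_j\cap[0,s_v])}{\operatorname{length}(I_j)} .
\]
Let $U_j$ be the open set of those $x$ for which no $s_v$ lies in~$I_j$. If $x\in U_j$, then $I_j\subset(s_{a+1},s_a)$ for some vertex~$a$. Then $g_j(x)=a$ and $x_a>0$, so $g_j(x)$ belongs to the support of~$x$.

Let $U$ be the open set of points that lie in $U_j$ for at least $d-k$ indices~$j$. It contains the $k$-skeleton, since for a point of that skeleton the $s_v$ take at most $k$ distinct values in $(0,1)$. By compactness, a large multiple $\delta(x)$ of the distance from $x$ to the $k$-skeleton exceeds $N$ everywhere outside~$U$. Put
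\[
f(x)=g(x)+(0,\dots,0,\delta(x)).
\]

Suppose that $\sigma_1,\dots,\sigma_r$ are pairwise disjoint faces with $\dim\sigma_i=d_i$, and that points $x^{(i)}\in\sigma_i$ all have the same image $y$ under~$f$. Let $n_i$ be the number of indices $j$ for which $y_j$ is a vertex of~$\sigma_i$. The faces are disjoint, so $\sum n_i\le d$.

Since $\delta(x^{(1)})=0$, we have $y_d\le N$. Hence for every $i$ we have $\delta(x^{(i)})\le N$, so $x^{(i)}\in U$, and at least $d-k$ coordinates of $g(x^{(i)})$ are vertices of~$\sigma_i$. If $d_i=k$, then $y=g(x^{(i)})$ and $n_i\ge d-k$. If $d_i>k$, then $y$ differs from $g(x^{(i)})$ at most in the last coordinate, and $n_i\ge d-k-1$. In both cases $n_i\ge d-\min\{d_i,k+1\}$, and summing over $i$ gives~\eqref{eq:bound}.

The last assertion follows because the left side of~\eqref{eq:bound} is at most $rd_1+r-1$.
\end{proof}

For an unbalanced admissible tuple the left side of~\eqref{eq:bound} is smaller than $\sum d_i=(r-1)d$. Together with Theorem~\ref{thm:affine} this gives the following extension of~\cite[Corollary~2.9]{frick}.

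\begin{corollary}\label{cor:divide}
Every unbalanced admissible tuple is affinely prescribable but not prescribable. For $d=3$ and any $r\ge3$, the $r$-tuple $(1,2,3,\dots,3)$ is an example.
\end{corollary}

Another example is $(2,2,4)$ in $\R^4$, which is covered neither by~\cite[Theorem~2.8]{frick} nor by~\cite[Theorem~1.4]{bfs}. For prime powers there is no obstruction besides~\eqref{eq:bound}, as was noted in~\cite[Theorem~1.2(i)]{bfs}.

\begin{corollary}\label{cor:class}
Let $r$ be a prime power. A tuple $0\le d_1\le\dots\le d_r$ is prescribable in $\R^d$ if and only if it satisfies~\eqref{eq:bound}. In particular, an admissible $r$-tuple is prescribable if and only if it is balanced.
\end{corollary}

\begin{proof}
Necessity is Theorem~\ref{thm:bound}. Conversely, assume~\eqref{eq:bound}. The tuple with entries $\min\{d_i,d_1+1\}$ is balanced, and it stays balanced when a largest entry is lowered by one. Repeat this until the sum is $(r-1)d$, and apply Theorem~\ref{thm:jvz}. In a large enough simplex the resulting faces can be enlarged to dimensions $d_1,\dots,d_r$ by adding unused vertices.
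\end{proof}

\end{document}
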